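# Bruhat ideals are shellable in every twisted Bruhat order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dave, Feng, Lesnevich, Oh, Richmond, Wang and Wu proved that shifted lower Bruhat intervals $[e,w]x^{-1}$ are EL-shellable. Equivalently, $[e,w]$ is EL-shellable in Dyer's twisted order $\le_A$ when $A$ is a finite initial section of a reflection order. We remove the finiteness assumption on $A$, and we replace $[e,w]$ by any intersection of lower ideals of compatible twisted orders. Every finite open interval of such a poset is a shellable PL ball or sphere, and every infinite one is contractible. This includes all intervals of these twisted orders themselves. We also determine the Möbius function of $[e,w]x^{-1}$ and the pairs $(w,x)$ for which it is thin, answering two questions of those authors. Finally, compatibility cannot be dropped: every finite bounded poset is an interval of some $[u,w]x^{-1}$ in a symmetric group.

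## 1. Introduction

### 1.1 Twisted orders

Let $(W,S)$ be any Coxeter system, with length function $\ell$, Bruhat order $\le$, reflections $T$ and positive roots $\alpha_t$ for $t\in T$. Put $T_R(v)=\{t\in T: vt<v\}$ and $N(x)=T_R(x^{-1})$.

A *reflection order* is a total order $\prec$ on $T$ in which $r$ lies between $t$ and $t'$ whenever $\alpha_r$ is a positive combination of $\alpha_t$ and $\alpha_{t'}$. An *initial* (respectively *final*) *section* is any downward (respectively upward) closed subset. The reverse of a reflection order is a reflection order, so both notions give the same family of subsets of $T$. We call them *sections*. The finite sections are exactly the sets $T_R(x)$ [Dy93].

For a section $C$, define a directed graph on $W$ and a twisted length by
$$v\to_C vt\iff t\notin T_R(v)\,\triangle\, C,\qquad \ell_C(v)=\ell(v)-2|T_R(v)\cap C|.$$
The reflection $t$ is the *label* of the edge. This is the Bruhat graph with the edges labelled in $C$ reversed. Its reflexive transitive closure is Dyer's *twisted Bruhat order* $\le_C$. Thus $\le_\emptyset$ is Bruhat order, $\le_{T\setminus C}$ is opposite to $\le_C$, and
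$$v\le_{T_R(x)}v'\iff vx^{-1}\le v'x^{-1}.\tag{1}$$

A *shifted interval* is a set $[u,w]x^{-1}$ with the induced Bruhat order. By (1), the poset $[e,w]x^{-1}$ is isomorphic to $([e,w],\le_{T_R(x)})$, and its underlying set is a principal lower ideal of $\le_{N(x)}$.

A graded interval is *thin* if each of its subintervals of length two has four elements. It is *spherical* if it is finite and thin.

### 1.2 Previous results

* Bruhat intervals are spherical and lexicographically shellable (Björner and Wachs [BW82]). Every reflection order gives an EL-labeling (Dyer [Dy93]).
* Dyer [Dy92] extended lexicographic shellability to the spherical intervals of twisted orders. Twisted intervals need not be thin, and they can be infinite; see Wang [Wa19].
* For finite $W$, every shifted interval has a least and a greatest element (Caselli, D'Adderio and Marietti [CDM21]).
* For arbitrary $W$, the poset $[e,w]x^{-1}$ is bounded, graded and EL-shellable (Dave et al. [D+26]). Its open intervals are therefore homotopy equivalent to wedges of spheres. In §6 of that paper the authors ask for the values of the Möbius function and for the pairs $(w,x)$ giving thin posets. They also exhibit a non-shellable $[u,w]x^{-1}$.

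To my knowledge, [D+26] is the strongest previous shellability result for shifted intervals, and no earlier theorem covers all twisted intervals for all sections.

### 1.3 New results

Fix a reflection order $\prec$ and a final section $A$ of it, finite or infinite. Put $B=T\setminus A$. Let $\lhd$ be the total order on $T$ that lists $A$ first and then $B$, each in the order $\prec$. A path of $\to_A$ is *increasing* or *decreasing* if its labels are strictly so for $\lhd$. Paths with at most one edge are both.

Call $C$ *compatible* if $C=A\triangle L$ for an initial segment $L$ of $\lhd$. Explicitly, $C$ is a final section of $\prec$ contained in $A$, or an initial section of $\prec$ contained in $B$. The empty set is always compatible.

A *mixed ideal* is an intersection of any family of subsets of $W$, each of which is a lower ideal of $\le_C$ for some compatible $C$. The set $C$ may vary within the family. We write $[y,z]_A$ for an interval of $(W,\le_A)$, and put $[y,z]_P=[y,z]_A\cap P$.

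**Theorem 1.** *Let $P$ be a mixed ideal, ordered by $\le_A$. Let $y\le_A z$ in $P$, and put $n=\ell_A(z)-\ell_A(y)$.*

*(a) Every maximal chain of $[y,z]_P$ is a path of $n$ edges of $\to_A$. Exactly one maximal chain is increasing, and it is lexicographically first. Hence every finite interval of $P$ is EL-shellable.*

*(b) The following are equivalent:*

1. *$[y,z]_P$ is spherical;*
2. *$[y,z]_P$ has a decreasing maximal chain;*
3. *$[y,z]_A$ is spherical and is contained in $P$.*

*In this case the decreasing maximal chain is unique.*

*(c) Let $n\ge2$. The order complex of the open interval $(y,z)_P$ is a PL $(n-2)$-sphere if $[y,z]_P$ is spherical. It is a PL $(n-2)$-ball if $[y,z]_P$ is finite and not spherical. It is contractible if $[y,z]_P$ is infinite.*

The main theorem of [D+26], with the same labeling, is part (a) for $A=\emptyset$ and one principal ideal of $\le_{N(x)}$. Theorem 1 also covers the following cases.

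* Any Bruhat lower ideal, such as $[e,w]$, under $\le_A$ for **any** section $A$. This is not a limit of the case of finite $A$. For instance, no finite section contains two simple reflections whose product has infinite order.
* $P=W$, that is, **every** interval of $\le_A$, including the non-thin and infinite ones.
* Under Bruhat order, any intersection $\bigcap_i[e,w_i]x_i^{-1}$ for which the $N(x_i)$ are initial sections of one reflection order.

Let $C=A\triangle L$ be compatible. On an increasing path the labels in $L$ come first, and on a decreasing path they come last. The *$C$-turning point* is the vertex separating these labels from the others. It may be an endpoint.

**Theorem 2.** *Let $C$ be compatible. Every interval $[y,z]_A$ has a least element for $\le_C$, namely the $C$-turning point of its increasing maximal chain. If the interval is spherical, the $C$-turning point of its decreasing maximal chain is its greatest element for $\le_C$.*

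Taking $A=\emptyset$, we see that every Bruhat interval has a least and a greatest element in every twisted order. In particular $([e,w],\le_A)$ is a bounded EL-shellable poset for every section $A$.

**Theorem 3.** *Let $A$ be any section and $u\le w$. Let $y,z$ be the least and greatest elements of $([u,w],\le_A)$. Then*
$$\ell_A(z)-\ell_A(y)\ \ge\ \ell(w)-\ell(u).$$
*Equality holds if and only if $[y,z]_A$ is spherical and equals $[u,w]$ as a set. For $u=e$, equality is equivalent to $([e,w],\le_A)$ being thin, and also to its being Eulerian.*

By [D+26, §4], the greatest and least elements of $[e,w]x^{-1}$ are $w\star x^{-1}$ and $(x\,\bar\star\,w^{-1})^{-1}$. Here $a\star b$ (respectively $a\,\bar\star\,b$) is obtained by multiplying $a$ successively on the right by the letters of a reduced word of $b$, skipping each letter that would lower (respectively raise) the length.

**Corollary 4.** *Let $W$ be any Coxeter group.*

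*(a) Every shifted interval $[u,w]x^{-1}$ has a least and a greatest element. Their lengths differ by at least $\ell(w)-\ell(u)$, with equality exactly when $[u,w]x^{-1}$ is a Bruhat interval.*

*(b) For $[e,w]x^{-1}$, being thin, being Eulerian and being a Bruhat interval are each equivalent to*
$$\ell(w\star x^{-1})-\ell(x\,\bar\star\,w^{-1})=\ell(w).$$

*(c) Let $y\le z$ in $[e,w]x^{-1}$. Take a reflection order with initial section $N(x)$, and let $p$ be the $N(x)$-turning point of the decreasing maximal chain of the Bruhat interval $[y,z]$. The Möbius function of $[e,w]x^{-1}$ is*
$$\mu(y,z)=\begin{cases}(-1)^{\ell(z)-\ell(y)}&\text{if }px\le w,\\0&\text{otherwise.}\end{cases}$$

The set $[u,w]x^{-1}$ is the intersection of a lower ideal of $\le_{N(x)}$ with a lower ideal of $\le_{T\setminus N(x)}$. Our last theorem shows that, without compatibility, two ideals already produce arbitrary intervals.

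**Theorem 5.** *Every finite poset with a least and a greatest element is isomorphic to an interval of a shifted interval $[u,w]x^{-1}$ in some symmetric group.*

In particular, the barycentric subdivision of every finite simplicial complex is the order complex of an open interval in such a poset, and every integer occurs as a Möbius value.

The main difficulty in Theorem 1 is the uniqueness of the increasing chain. In [D+26] this is inherited from Dyer's theorem on Bruhat intervals, which does not apply to a general $A$. We prove it in §4 using a trace formula in the Hecke algebra and an induction by cyclic shifts.

## 2. Preliminaries

Besides basic Coxeter theory [BB05], we use the following published facts.

**(F1)** We have $T_R(vg)=T_R(g)\triangle g^{-1}T_R(v)g$. Hence $v\mapsto vg$ is an isomorphism from $\to_C$ to $\to_{C^g}$, where $C^g=T_R(g)\triangle g^{-1}Cg$. If $C$ is a section, so is $C^g$ [Dy93, §2].

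**(F2)** Let $t_1\ne t_2$ be reflections. There is a dihedral reflection subgroup $W'$ containing all $t_3,t_4\in T$ with $t_3t_4=t_1t_2$. Each coset $vW'$ has an element $v_0$ such that $g\mapsto v_0g$ identifies the Bruhat graph of $W'$ with the induced Bruhat graph on $vW'$ [Dy91, §§1, 3]. A reflection order restricts on $W'$ to $r\prec rtr\prec\cdots\prec trt\prec t$, where $r,t$ are the canonical generators in a suitable order [Dy93, §2].

**(F3)** Consider a finite graded interval of length $n\ge2$ with an EL-labeling. Its open interval is shellable, and is homotopy equivalent to a wedge of $(n-2)$-spheres, one for each decreasing maximal chain. A finite pure shellable complex in which each codimension-one face lies in at most two facets is a PL sphere if that number is always two, and a PL ball otherwise. See [DK74] and [BB05, Appendix A2].

The next lemma is due to Dyer [Dy92]. We include a proof.

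**Lemma 6.** *Let $C$ be a section and $s\in S$.*

*(a) If $v\to_C sv$, then $\ell_C(sv)=\ell_C(v)+1$. If $v\to_C v'$ and $v'\neq sv$, then $sv\to_C sv'$.*

*(b) If $v\to_C v'$, then $\ell_C(v)<\ell_C(v')$.*

*(c) If $v\le_C v'$, there is a path from $v$ to $v'$ each of whose edges raises $\ell_C$ by one.*

*Proof.* Part (a) follows from $T_R(sv)=T_R(v)\triangle\{v^{-1}sv\}$.

(b) Put $\Psi=\{\alpha_t:t\notin C\}\cup\{-\alpha_t:t\in C\}$. For $r\in T$, we have $v\to_C rv$ if and only if $v^{-1}\alpha_r\in\Psi$.

No three elements of $\Psi$ satisfy a linear relation with positive coefficients. Otherwise two of them would have one sign and the third the other sign. The third reflection would then lie between the first two in a reflection order defining $C$, but on the other side of the cut between $C$ and $T\setminus C$.

Write $v'=rv$ and induct on $\ell(r)$. The case $r\in S$ is (a). Otherwise choose $s\in S$ with $\ell(srs)=\ell(r)-2$. Then $r\alpha_s=\alpha_s-c\alpha_r$ with $c>0$, so
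$$(sv)^{-1}\alpha_s+v'^{-1}\alpha_s+c\,v^{-1}\alpha_r=0.$$
Since $v^{-1}\alpha_r\in\Psi$, the first two roots are not both in $\Psi$. Therefore
$$v\to_C sv\quad\text{or}\quad sv'\to_C v'.\tag{2}$$
It follows that $\ell_C(v')-\ell_C(v)\ge\ell_C(sv')-\ell_C(sv)$. The right side is positive by induction, applied to the edge $sv\to_C sv'=(srs)sv$.

(c) Write $a\Rightarrow b$ if there is a possibly empty path from $a$ to $b$ whose edges each raise $\ell_C$ by one. For a given $s$, name the two elements $a,sa$ so that $a^-\to_C a^+$. We claim that $a\Rightarrow b$ implies $a^-\Rightarrow b^-$ and $a^+\Rightarrow b^+$.

It suffices to treat a single edge $a\to_C b$ with $b\ne sa$. Then $sa\to_C sb$, so (b) excludes $(a,b)=(a^-,b^+)$. If $(a,b)=(a^+,b^-)$, use the path $a^-,a^+,b^-,b^+$. In the other two cases, use the edges $a\to_C b$ and $sa\to_C sb$. This proves the claim.

Now let $v\to_C v'=rv$, and induct on $\ell(r)$ as in (b). We obtain $sv\Rightarrow sv'$, and hence $v^\pm\Rightarrow v'^\pm$. By (2), either $v=v^-\Rightarrow v'^-\Rightarrow v'$ or $v\Rightarrow v^+\Rightarrow v'^+=v'$. ∎

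Thus $\le_C$ is a partial order whose covers are the edges that raise $\ell_C$ by one.

## 3. Monotone paths and intervals of length two

From now on $\prec$, $A$, $B$ and $\lhd$ are as in §1.3. The following observation is a global form of the broken-diamond argument in [D+26, §5].

**Lemma 7.** *Let $C$ be compatible. An increasing path descends in $\le_C$ until its $C$-turning point and then ascends. A decreasing path ascends until its $C$-turning point and then descends. In particular, a mixed ideal containing the endpoints of an increasing path contains the whole path.*

*Proof.* If $C=A\triangle L$, the graphs $\to_A$ and $\to_C$ disagree exactly on the edges with labels in $L$. ∎

**Lemma 8.** *An interval $[y,z]_A$ of length two has exactly one increasing maximal chain. It has at most one other maximal chain, which is decreasing and has a larger first label.*

*Proof.* The maximal chains are the two-edge paths from $y$ to $z$. By (F2) they lie in one coset of a dihedral reflection subgroup $W'$. On this coset, $\to_A$ is isomorphic to the graph $\to_{A\cap W'}$ of $W'$, with the same labels. A cover of $W$ lying in the coset corresponds to a cover of $W'$. So $y,z$ correspond to the ends of an interval of length two in $W'$, and we may assume $W=W'$.

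Number the elements of $W$ by $\mathbb Z$ or $\mathbb Z/2m$ along the Cayley graph for left multiplication, with $e=0$. The reflections act on the right as the maps $\rho_k:i\mapsto k-i$ with $k$ odd. Choose the direction of the numbering so that
$$\rho_1\prec\rho_3\prec\cdots\prec\rho_{-3}\prec\rho_{-1}.$$

First suppose $A=\emptyset$. Up to the symmetry $i\mapsto-i$, the intervals of length two and the labels of their two chains are as follows, where $i\ge0$, and $i+2\le m$ in the finite case:
$$[i,\,i+2]:\quad(\rho_{2i+1},\rho_{2i+3}),\ (\rho_{-1},\rho_1);$$
$$[i,\,-i-2]:\quad(\rho_{2i+1},\rho_{-1}),\ (\rho_{-1},\rho_{-2i-3}).$$
In each case the label sequences are $(t_1,t_2)$ and $(t_3,t_4)$, where both $t_1$ and $t_4$ precede both $t_2$ and $t_3$. This property implies the lemma. Up to exchanging the two chains, it is preserved by reversing $\prec$ and by reversing the poset. So it also holds for the mirror-image intervals, and for $A=T$.

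If $|A|=a$ is finite, the renumbering $i\mapsto i+a$ turns $(\to_A,\lhd)$ into $(\to_\emptyset,\prec)$. If $|B|=b$ is finite, the renumbering $i\mapsto i-b$ turns it into $(\to_T,\prec)$.

In the remaining case $W$ is infinite and $A=\{\rho_k:k<0\}$. Then $\ell_A(i)=i$, and $\lhd$ is the natural order on the indices $k$. The only maximal chain from $i$ to $i+2$ has labels $\rho_{2i+1}\lhd\rho_{2i+3}$. ∎

## 4. Uniqueness of the increasing chain

Let $\mathcal H$ be the Hecke algebra over $\mathbb Z[q]$ with basis $(h_v)_{v\in W}$ and multiplication
$$h_sh_v=h_{sv}-q\,[sv<v]\,h_v\qquad(s\in S).$$
Here a statement in square brackets is $1$ if true and $0$ otherwise. Note that $h_s^{-1}=h_s+q$.

Let $\tau$ extract the coefficient of $h_e$. We use the standard identity $\tau(h_vh_{v'})=[vv'=e]$, which shows that $\tau$ is a trace. Let $\flat$ be the anti-automorphism $h_v\mapsto h_{v^{-1}}$.

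Define
$$D_A(y)=\sum q^k\,h_{yt_1\cdots t_k},$$
summed over all $k\ge0$ and all $t_1\prec\dots\prec t_k$ in $A$ such that $y>yt_1>\dots>yt_1\cdots t_k$. The sum is finite. These elements go back to Dyer [Dy93]. The operators $X_t$ in the next proof are of the kind studied in [BFP99].

**Lemma 9.** *We have $D_A(e)=1$, and $D_A(sy)=h_sD_A(y)$ whenever $s\in S$ and $y\to_A sy$.*

*Proof.* The first assertion is clear. Fix $s$. For a section $C$ and a reflection $t$, define linear operators on $\mathcal H$ by
$$H_Ch_v=h_{sv}-q\,[sv\to_C v]\,h_v,\qquad X_th_v=h_v+q\,[vt<v]\,h_{vt}.$$
For $C=\{r:r\succeq t\}$ and $C'=C\setminus\{t\}$, we claim that
$$X_tH_C=H_{C'}X_t.\tag{3}$$
We check this on the span of $h_v,h_{sv},h_{vt},h_{svt}$, where $vt<v$. Note that $v\to_C vt$ and $vt\to_{C'}v$.

If $sv=vt$, direct substitution shows that both sides of (3) exchange $h_v$ and $h_{sv}$.

Otherwise the four elements are distinct, and $svt<sv$. We have $\ell_{C'}(v)=\ell_C(v)+2$ and $\ell_{C'}(vt)=\ell_C(vt)$. Lemma 6(b) for $C$ and for $C'$ then forces $\ell_C(vt)=\ell_C(v)+1$. In the same way $\ell_C(svt)=\ell_C(sv)+1$. Hence $sv\to_C v$ if and only if $svt\to_C vt$. Neither of these two edges has label $t$, so $H_C=H_{C'}$ on the span. View the span as a tensor product of two modules of rank two, one recording left multiplication by $s$ and the other right multiplication by $t$. Then $H_C$ and $X_t$ act on different factors, so they commute. This proves (3).

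Let $K$ be the Bruhat ideal generated by $y$ and $sy$. It is finite and $sK=K$, so all our operators preserve $V=\operatorname{span}\{h_v:v\in K\}$. Let $t_1\prec\dots\prec t_k$ be the elements of $A\cap\bigcup_{v\in K}T_R(v)$, and put $X=X_{t_k}\cdots X_{t_1}$. Then $D_A(v)=Xh_v$ for $v\in K$.

For $C\subseteq A$, the restriction of $H_C$ to $V$ depends only on $C\cap\{t_1,\dots,t_k\}$. Applying (3) $k$ times therefore gives $XH_A=H_\emptyset X$ on $V$. Now $H_\emptyset$ is left multiplication by $h_s$, and $H_Ah_y=h_{sy}$. Evaluating at $h_y$ proves the lemma. ∎

So $D_A(y)$ is a product of factors $h_s^{\pm1}$ along any word for $y$, with signs determined by $\to_A$. In particular it is invertible and depends only on the section $A$ and on $y$.

Let $R(y,z)=\sum_\gamma q^{|\gamma|}$, summed over the increasing paths $\gamma$ from $y$ to $z$, where $|\gamma|$ is the number of edges. This is a polynomial, by Lemma 7 with $C=\emptyset$. Put
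$$\beta(y,z)=D_A(y)D_A(z)^{-1}.$$

**Lemma 10.** *We have $R(y,z)=\tau(\beta(y,z))$. The coefficients of $\beta(y,z)$ in the basis $(h_v)$ lie in $\mathbb N[q]$.*

*Proof.* An increasing path first goes down in Bruhat order with labels in $A$, and then up with labels in $B$. The first part is counted by $D_A(y)$. The second part, read backwards, is counted by $D_B(z)$, where $B$ is viewed as a final section of the reverse of $\prec$. Hence
$$R(y,z)=\tau\bigl(D_A(y)\,D_B(z)^\flat\bigr).$$
The graph $\to_B$ is opposite to $\to_A$. By Lemma 9, $D_B(z)$ is obtained from the product expression for $D_A(z)$ by negating every exponent. Thus $D_B(z)^\flat=D_A(z)^{-1}$, which proves the first assertion.

By (F1), $A'=A^{z^{-1}}$ is a section. As functions of $y$, both $\beta(y,z)$ and $D_{A'}(yz^{-1})$ equal $1$ at $y=z$. Both are multiplied on the left by $h_s$ along each edge $y\to_A sy$. They are therefore equal. The second has coefficients in $\mathbb N[q]$ by definition. ∎

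**Proposition 11.** *Every interval of $(W,\le_A)$ has at most one increasing maximal chain.*

*Proof.* For any $y,z\in W$, let $m(y,z)$ be the coefficient of $q^{\ell_A(z)-\ell_A(y)}$ in $R(y,z)$. By Lemma 6, no higher power of $q$ occurs, and $m(y,z)$ counts the increasing maximal chains from $y$ to $z$.

Fix $s\in S$, and name the elements $v,sv$ so that $v^-\to_A v^+$. Lemmas 9 and 10, the trace property, and $h_s^{-1}=h_s+q$ give
$$\begin{aligned}
R(y^+,z^+)&=R(y^-,z^-),\\
R(y^-,z^+)&=q\,R(y^-,z^-)+R(y^+,z^-),\\
R(y^+,z^+)&=q\,R(y^+,z^-)+\tau\bigl(\beta(y^+,z^-)h_s\bigr).
\end{aligned}$$
In the second line, the last term has degree at most $\ell_A(z^+)-\ell_A(y^-)-2$. In the third line, the last term is the coefficient of $h_s$ in $\beta(y^+,z^-)$, so it lies in $\mathbb N[q]$. Comparing top coefficients gives
$$m(y^+,z^-)\ \le\ m(y^+,z^+)=m(y^-,z^-)=m(y^-,z^+).\tag{4}$$

Suppose that $m(y,z)\ge2$ for some pair. Among all such pairs and all walks
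$$y=v_0,\ v_1,\ \dots,\ v_k=z,\qquad v_i=s_iv_{i-1},\quad s_i\in S,$$
choose one with $k$ minimal. Then $k\ge1$. Use the notation $v^\pm$ for $s=s_k$.

If $z=z^-$ or $y=y^-$, then (4) gives $m(y,sz)\ge m(y,z)\ge2$. Since $sz=v_{k-1}$, this contradicts minimality. Hence $y=y^+$ and $z=z^+$. In particular $v_{k-1}\to_A v_k$.

By (4) we also have $m(sy,sz)=m(y,z)\ge2$. So the pair $(sy,sz)$, with the walk $sy,v_0,\dots,v_{k-1}$, is another minimal choice, and the same reasoning applies to it. After $k$ rounds we conclude that $v_{i-1}\to_A v_i$ for every $i$.

Consequently $\ell_A(z)-\ell_A(y)=k$ and $D_A(z)=h_{s_k}\cdots h_{s_1}D_A(y)$. Thus
$$R(y,z)=\tau\bigl((h_{s_1}+q)\cdots(h_{s_k}+q)\bigr).$$
A product of $j\ge1$ generators $h_s$ has coefficients of degree at most $j-1$. So the coefficient of $q^k$ in $R(y,z)$ is $1$, a contradiction. ∎

The use of cyclic shifts to evaluate traces on Hecke algebras is in the spirit of Geck and Pfeiffer [GP93].

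## 5. Proofs of Theorems 1–3 and Corollary 4

Let $\Gamma$ be a maximal chain of $[y,z]_A$. Consecutive labels of $\Gamma$ are distinct. So if $\Gamma$ is not increasing, two consecutive edges have decreasing labels. A *flip* replaces such a pair by the increasing pair with the same endpoints, which exists by Lemma 8.

A flip makes the chain lexicographically smaller. By Lemma 7 with $C=\emptyset$, repeated flips never leave the finite Bruhat ideal generated by the vertices of $\Gamma$. So the process stops, even when $[y,z]_A$ is infinite. Together with Proposition 11, this proves:

> $(*)$ The interval $[y,z]_A$ has exactly one increasing maximal chain $\Gamma_0$. Every maximal chain can be turned into $\Gamma_0$ by finitely many flips, and $\Gamma_0$ is lexicographically first.

### Proof of Theorem 1

(a) By Lemma 7, the increasing maximal chain between any two comparable elements of $P$ lies in $P$. Hence every cover of $P$ is a cover of $(W,\le_A)$. The maximal chains of $[y,z]_P$ are therefore the maximal chains of $[y,z]_A$ that lie in $P$. They include $\Gamma_0$, so (a) follows from $(*)$.

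Part (b) is trivial for $n\le1$, so let $n\ge2$.

Suppose first that $[y,z]_P$ is finite. By Lemma 8, each codimension-one face of the order complex of $(y,z)_P$ lies in at most two facets. This number is always two exactly when $[y,z]_P$ is thin. By (a) and (F3), the complex is a PL sphere in the thin case and a PL ball otherwise. The number of decreasing maximal chains is accordingly one or zero. This proves (c) in the finite case, the equivalence of conditions 1 and 2, and the uniqueness statement.

Condition 3 clearly implies condition 1. Conversely, suppose that $[y,z]_P$ is thin. By Lemma 8, undoing a flip in a chain contained in $P$ gives a chain contained in $P$. By $(*)$, every maximal chain of $[y,z]_A$ then lies in $P$. Thus $[y,z]_A=[y,z]_P$, and condition 3 holds.

Now suppose that $[y,z]_P$ is infinite, so that conditions 1 and 3 fail. For each finite Bruhat ideal $K$ containing $y$ and $z$, the set $P\cap K$ is a mixed ideal. Its interval from $y$ to $z$ is finite and violates condition 3. So that interval has no decreasing maximal chain, and its open interval is a ball.

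Every finite subset of $[y,z]_P$ lies in some such $K$. Hence condition 2 fails. Moreover, every finite subcomplex of the order complex of $(y,z)_P$ lies in a subcomplex that is a ball. All homotopy groups therefore vanish, and the complex is contractible by Whitehead's theorem. ∎

### Proof of Theorem 2

Write $C=A\triangle L$. Fix $v\in[y,z]_A$ and put $J=\{v':v'\le_C v\}$. Some maximal chain of $[y,z]_A$ passes through $v$, and so meets $J$.

We claim that a flip preserves the property of meeting $J$. Suppose the flip removes a vertex $c\in J$ with incoming label $t$ and outgoing label $t'\lhd t$. If $t\notin L$, the predecessor of $c$ is below $c$ in $\le_C$. If $t\in L$, then $t'\in L$, and the successor of $c$ is below $c$ in $\le_C$. In both cases the new chain meets $J$.

By $(*)$, the chain $\Gamma_0$ meets $J$. By Lemma 7, its $C$-turning point is then $\le_C v$. This proves the first assertion.

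Suppose $[y,z]_A$ is spherical, and let $p$ be the $C$-turning point of its decreasing maximal chain. By Lemma 7, the mixed ideal $\{v:v\le_C p\}$ contains that chain. By Theorem 1(b), it contains all of $[y,z]_A$. ∎

### Proof of Theorem 3

Choose $\prec$ with $A$ as a final section. Put $d=\ell(w)-\ell(u)$ and $n=\ell_A(z)-\ell_A(y)$.

Apply Theorem 2 to the ordinary Bruhat interval $[u,w]$, with labels ordered by $\prec$ and with $C=B$. Since $\le_B$ is opposite to $\le_A$, we obtain two maximal chains of $[u,w]$:

* The $\prec$-increasing chain goes from $u$ to $z$ with labels in $B$, and then to $w$ with labels in $A$.
* The $\prec$-decreasing chain goes from $u$ to $y$ with labels in $A$, and then to $w$ with labels in $B$.

Reverse the two pieces with labels in $A$. The four pieces then form two paths of $\to_A$ from $y$ to $z$. One is $\lhd$-increasing with $\emptyset$-turning point $u$. The other is $\lhd$-decreasing with $\emptyset$-turning point $w$. Together they have $2d$ edges, and each has at most $n$ edges. Hence $n\ge d$.

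If $n=d$, both paths are maximal chains of $[y,z]_A$. This interval is then spherical, by Theorem 1(b) with $P=W$. By Theorem 2, its least and greatest elements in Bruhat order are $u$ and $w$. So $[y,z]_A\subseteq[u,w]\subseteq[y,z]_A$.

Conversely, suppose that $[y,z]_A$ is spherical and equals $[u,w]$. By Theorem 2, its increasing and decreasing maximal chains have $\emptyset$-turning points $u$ and $w$. Reversing the pieces with labels in $A$ gives two paths from $u$ to $w$ in the Bruhat graph, with $2n$ edges in total. Hence $n\le d$.

Finally let $u=e$. Then $P=[e,w]$ is a mixed ideal and $P=[y,z]_P$. By Theorem 1(b), $P$ is thin exactly when $[y,z]_A$ is spherical and equals $P$. If $P$ is thin, all its intervals are spherical, so $P$ is Eulerian by Theorem 1(c). Every Eulerian poset is thin. ∎

### Proof of Corollary 4

For (a) and (b), apply Theorem 3 with $A=T_R(x)$. Use (1), the identity $\ell_A(v)=\ell(vx^{-1})-\ell(x)$, the fact that Bruhat intervals are spherical, and the formulas for the extrema quoted from [D+26].

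For (c), take $A=\emptyset$ and $C=N(x)$. By Theorem 1, $\mu(y,z)$ equals $(-1)^{\ell(z)-\ell(y)}$ if $[y,z]\subseteq[e,w]x^{-1}$, and equals $0$ otherwise. By Theorem 2, $px$ is the greatest element of $[y,z]x$ in Bruhat order. So the inclusion holds exactly when $px\le w$. ∎

## 6. Proof of Theorem 5

Let $Q$ be a finite bounded poset. We may assume $|Q|\ge2$. Send each element to the set of non-minimal elements weakly below it. This identifies $Q$ with a family $\mathcal F$ of subsets of $\{1,\dots,k\}$, ordered by inclusion, that contains the empty set and the full set. Let $E_1,\dots,E_m$ be the subsets not in $\mathcal F$.

**Step 1: encoding $\mathcal F$ by signed rectangles.** Put $c_i=i(k+1)$, and choose $M>\max(3k+1,(m+1)(k+1))$. For $1\le j\le k$ and $1\le i\le m$, introduce the following indices $\nu$. Each has a sign $\epsilon_\nu$ and a rectangle $G_\nu$ of integer points in $[1,M-1]^2$.

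| $\nu$ | $\epsilon_\nu$ | $G_\nu$ |
|---|---|---|
| $j^+$ | $+1$ | $[3j-2,\,3j-1]\times[1,M-1]$ |
| $j^-$ | $-1$ | $[3j-1,\,3j]\times[1,M-1]$ |
| $(i,j)$ with $j\in E_i$ | $+1$ | $[a_{ij},\,3k+1]\times[c_i,c_i+j]$, where $a_{ij}=3j$ |
| $(i,j)$ with $j\notin E_i$ | $-1$ | $[a_{ij},\,3k+1]\times[c_i,c_i+j]$, where $a_{ij}=3j-2$ |

Let $d$ be the number of indices. For $\xi\in\{0,1\}^d$, define the function $\sigma_\xi=\sum_\nu\epsilon_\nu\xi_\nu\mathbf 1_{G_\nu}$ on $\{0,\dots,M\}^2$. Consider the following conditions, for all $i$ and $j$:
$$\sigma_\xi(3j-1,1)=0,\qquad\sigma_\xi(a_{ij},c_i+j)=0,\qquad\sigma_\xi(3k+1,c_i)\le|E_i|-1.\tag{5}$$

The first condition says that $\xi_{j^+}=\xi_{j^-}$.

The point in the second condition lies in $G_{(i,j')}$ only if $j'\le j$ and $j'\ge j$. So it lies in exactly two rectangles: $G_{(i,j)}$, and whichever of $G_{j^+},G_{j^-}$ has the opposite sign. The first two conditions therefore say that all variables belonging to the same $j$ are equal.

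Let $F$ be the set of $j$ for which this common value is $1$. The third condition now reads $|F\cap E_i|-|F\setminus E_i|\le|E_i|-1$, which means $F\ne E_i$.

Thus the solutions of (5), ordered coordinatewise, form a copy of $Q$. They include $\mathbf 0$ and $\mathbf 1$. Since $|\sigma_\xi|\le d$ everywhere, we can rewrite (5) as
$$f\le\sigma_\xi\le g,$$
where $f,g$ are integer functions on $\{0,\dots,M\}^2$ that take values in $[-d,d]$ and vanish on the boundary.

**Step 2: realizing $\sigma_\xi$ by permutations.** We use permutation matrices cut into an $M\times M$ array of blocks of consecutive rows and columns. Rows correspond to positions and columns to values. Any nonnegative integer matrix is the matrix of block counts of some permutation, with the block sizes given by its row and column sums. Let $\bar r_\pi(a,b)$ be the number of ones of $\pi$ in the first $a$ block rows and the first $b$ block columns.

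For $G_\nu=[a,a']\times[b,b']$, call a pair of ones *straight* if they lie in the blocks $(a,b)$ and $(a'+1,b'+1)$. Call it *crossed* if they lie in the blocks $(a,b'+1)$ and $(a'+1,b)$. Exchanging the two values of a crossed pair makes it straight and adds $\mathbf 1_{G_\nu}$ to $\bar r$.

Choose $n$ and $\pi_{\mathbf 0}\in S_n$ so that the ones of $\pi_{\mathbf 0}$ consist of $4d$ spare ones in each block, together with one further pair for each $\nu$. That pair is crossed if $\epsilon_\nu=+1$ and straight if $\epsilon_\nu=-1$. This fixes the block sizes. Let $\theta_\nu$ be the transposition of the two values of the pair, and put $\pi_\xi=\bigl(\prod_\nu\theta_\nu^{\xi_\nu}\bigr)\pi_{\mathbf 0}$. Then
$$\bar r_{\pi_\xi}=\bar r_{\pi_{\mathbf 0}}+\sigma_\xi .$$

**Step 3: choosing $u$ and $w$.** Block counts are the mixed second differences of $\bar r$. Adding $f$ or $g$ to $\bar r_{\pi_{\mathbf 0}}$ changes each of them by at most $4d$, and leaves the row and column sums unchanged. So both resulting functions come from permutations in $S_n$. Let $w$ be a longest permutation with $\bar r_w=\bar r_{\pi_{\mathbf 0}}+f$. Let $u$ be a shortest permutation with $\bar r_u=\bar r_{\pi_{\mathbf 0}}+g$. We claim that
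$$u\le\pi\le w\iff\bar r_w\le\bar r_\pi\le\bar r_u.\tag{6}$$

Put $r_\pi(i,j)=|\{i'\le i:\pi(i')\le j\}|$. The standard criterion says that $\pi\le w$ if and only if $r_\pi\ge r_w$ everywhere [BB05, Theorem 2.1.5].

By maximality, $w$ is decreasing on each block of positions, and $w^{-1}$ is decreasing on each block of values. As $i$ crosses a block with $j$ fixed, the increments of $r_w(i,j)$ are therefore $0,\dots,0,1,\dots,1$. Those of $r_\pi(i,j)$ lie in $\{0,1\}$. So $r_\pi-r_w$ first weakly increases and then weakly decreases, and it is smallest at one end of the block.

The same holds in the variable $j$. Hence the minimum of $r_\pi-r_w$ is attained at a block corner. The argument for $r_u-r_\pi$ is the same, with increments $1,\dots,1,0,\dots,0$ for $r_u$. This proves (6).

Thus $u\le\pi_\xi\le w$ exactly when $\xi$ satisfies (5). In particular $u\le\pi_{\mathbf 0}\le w$.

**Step 4: choosing $x$.** Number the indices $\nu$ as $1,\dots,d$. Choose $y\in S_n$ having the two values moved by $\theta_\nu$ in positions $2\nu-1$ and $2\nu$, in increasing order, for every $\nu$. Put $x=y^{-1}\pi_{\mathbf 0}$. With $s_i=(i,i+1)$, we get
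$$\pi_\xi x^{-1}=y\prod_\nu s_{2\nu-1}^{\xi_\nu}.$$
These elements form the parabolic coset $y\langle s_1,s_3,\dots,s_{2d-1}\rangle$, whose minimal element is $y$. This coset is the Bruhat interval $[y,z]$ with $z=\pi_{\mathbf 1}x^{-1}$, and its Bruhat order is the coordinatewise order on $\xi$.

The interval from $y$ to $z$ in $[u,w]x^{-1}$ therefore consists of the elements $\pi_\xi x^{-1}$ for which $\xi$ satisfies (5). By Step 1 it is isomorphic to $Q$. ∎

## 7. What remains open

Our twists are sections of reflection orders, which is Dyer's original setting. Twisted orders can also be defined for biclosed sets. Theorems 1–3 cover those too if Dyer's conjecture that every biclosed set is a section holds; see [B+26] for recent progress.

We do not classify the triples $(u,w,x)$ for which the whole poset $[u,w]x^{-1}$ is graded or shellable, which is also asked in [D+26]. Theorem 5 shows that the corresponding question for its subintervals contains the same question for all finite bounded posets.
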